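\documentclass[pre,twocolumn,floatfix,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A provably robust method to identify chimera states from a single run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chimera state, an array of identical oscillators splits into coherent and incoherent domains. Recent methods identify such states by clustering the total variations of phase, amplitude and frequency over many runs. We show that these variations do not determine the regime: the topological FitzHugh--Nagumo model used as their benchmark has regular, chimera and irregular solutions on which all three coincide. We propose instead to count the level crossings of the spatial profile that are confirmed by a second reading. The method needs one run and no amplitude threshold. Under explicit conditions on the profile, it returns the regime, the number of incoherent domains and their positions, with a finite-size error bound that holds for measurement noise of any unknown law. For Gaussian noise, no method detects incoherence that is weaker by more than a constant factor. Finally, we prove that the method recovers the domains of the continuum limit for a broad class of nonlocally coupled rings, the benchmark included. All results are analytical.
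\end{abstract}
\maketitle

\section{Introduction}

Identical oscillators that are coupled in an identical way need not behave alike. Kuramoto and Battogtokh~\cite{KB} found that a nonlocally coupled ring can divide into an arc where the phase varies smoothly and an arc where it is disordered, a pattern that Abrams and Strogatz named a chimera state~\cite{AS}. Chimeras have since been found in many models~\cite{PA,Om18} and in optical, chemical and mechanical experiments~\cite{Hag,Tin,Mar}.

For infinitely many oscillators the notion is sharp. Each position carries a distribution of states, and the position is coherent when this distribution is concentrated at one point~\cite{Wol,Om18}. For a finite recording one needs a criterion. The strength of incoherence~\cite{Gopal} and the local curvature~\cite{Kemeth} compare differences between neighbors with a threshold chosen by the user. A tolerance on phase differences also enters the motif counts of Ref.~\cite{Petr} and the recent spatial ordinal patterns of Ref.~\cite{Santos}. Any such threshold must lie above the noise and below the disorder, and usually neither is known.

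Jenifer, Muolo, Muruganandam and Carletti~\cite{Jenifer} proposed a way around this choice. They extract the phase, amplitude and frequency of each node by Fourier analysis, compute the three total normalized variations~\cite{Muolo}, and apply hierarchical clustering to the triplets of several hundred runs. Tchinda Djeudjo \emph{et al.}~\cite{Djeudjo} replaced the dendrogram by $k$-means and Gaussian mixtures, and separated different kinds of chimeras. In both works the label of a run depends on the other runs, the clusters are interpreted afterwards, and robustness is supported by simulations. We know of no identification method for which an error bound has been proved.

In this work we give such a method. We first show that no better clustering could provide one, because the model of Ref.~\cite{Jenifer} has exact solutions of the three kinds with the same triplet (Proposition~\ref{prop}). We then introduce a statistic that separates these solutions and prove three results on it. It identifies and locates the domains with a prescribed error probability, whatever the law of the noise (Theorem~\ref{thm:main}). Its sensitivity is optimal up to a constant (Theorem~\ref{thm:opt}). On trajectories of large rings, it agrees with the continuum definition (Theorem~\ref{thm:dyn}).

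The ingredients have a long history. Total variation is the integral over levels of the number of crossings~\cite{Banach}. Crossing counts underlie the runs test~\cite{WW}, and the total variation of ranks underlies Chatterjee's measure of functional dependence~\cite{Chat}. Removing noise by comparing two measurements goes back to Spearman~\cite{Spearman}; see Ref.~\cite{Cap} for noise of unknown law and Ref.~\cite{Bauer} for counting the modes of a noisy signal. Our contribution is the statistic that combines these ideas, and the results above.

Sec.~\ref{sec:model} presents the systems under study. Sec.~\ref{sec:results} describes the method and states the results, and Sec.~\ref{sec:concl} discusses their scope. The proofs are in the appendices.

\section{The model}
\label{sec:model}

Consider a ring of $N$ nodes, each linked to $P<N/2$ neighbors per side. In the topological FitzHugh--Nagumo (FHN) model of Ref.~\cite{Jenifer}, a variable $u_i$ on each node and a variable $v_j$ on each link obey
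\begin{equation}
\begin{aligned}
\epsilon\dot u_i&=u_i-u_i^3/3-(\mathbf B_1v)_i\,,\\
\dot v_j&=b+cv_j+(\mathbf B_1^\top u)_j\,.
\end{aligned}
\label{eq:dirac}
\end{equation}
Here $\mathbf B_1$ is the incidence matrix, with entry $+1$ at the head and $-1$ at the tail of each link. The reference values are $N=50$, $\epsilon=0.05$, $b=0.5$ and $c=-0.01$.

The link variables can be eliminated. Set $w=\mathbf B_1v$, $k=2P+1$ and $\bar u_i=k^{-1}\sum_{|j-i|\le P}u_j$. Since $\mathbf B_1\mathbf B_1^\top$ is the network Laplacian,
\begin{equation}
\begin{aligned}
\epsilon\dot u_i&=u_i-u_i^3/3-w_i\,,\\
\dot w_i&=cw_i+k(u_i-\bar u_i)+b\,d_i\,,
\end{aligned}
\label{eq:red}
\end{equation}
where $d_i$ is the number of links entering node $i$ minus the number leaving it. The orientation thus acts on the nodes only through $d_i$. If all links point clockwise, then $d_i=0$. Reversing equally many links on both sides of one node (orientation~1 of Ref.~\cite{Jenifer}) gives $|d_i|\le2$. Orienting each link towards its larger label (orientation~2) gives $d_i=2(i-N+P)_+-2(P+1-i)_+$, where $x_+=\max(x,0)$.

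More generally, we consider rings of the form
\begin{equation}
\begin{aligned}
\dot x_i&=F(x_i,h_i)+I(i/N)+e_i\,,\\
h_i&=\frac1k\sum_{|j-i|\le P}H(x_j)\,,
\end{aligned}
\label{eq:ring}
\end{equation}
with vector states $x_i$, locally Lipschitz $F$ and $H$, bounded $I$, and $P=rN+O(1)$ for some $r\in(0,1/2]$. The remainder $e_i$ is $O(1/N)$ as long as all states stay in a bounded set. This class contains the usual rings of phase, Stuart--Landau, Rayleigh and FHN oscillators. It also contains Eq.~\eqref{eq:red}, written in the time $kt$ with $\lambda=\epsilon k$ held fixed: take $x=(u,w)$, $H=u$ and $F=\big((u-u^3/3-w)/\lambda,\,u-h\big)$. Then $I=0$ for orientation~1. For orientation~2, $I$ acts on $w$ and equals $b[(s-1+r)_+-(r-s)_+]/r$ at $s\in(0,1]$.

\section{Method and results}
\label{sec:results}

We begin with the obstruction met by the total variations. We then define the method, bound its error, and show its optimality and its agreement with the continuum limit.

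\subsection{Total variations do not determine the regime}
\label{ssec:nogo}

Let $\theta_i$, $a_i$ and $\Omega_i$ be the phase, amplitude and frequency of the dominant harmonic of $u_i$, and let $\|\cdot\|$ be the distance on the circle. Refs.~\cite{Jenifer,Djeudjo} describe a run by
\begin{equation}
V_\theta=\frac1{\pi N}\sum_{i=1}^N\|\theta_{i+1}-\theta_i\|
\end{equation}
and by the averages $V_a$ of $|a_{i+1}-a_i|$ and $V_\Omega$ of $|\Omega_{i+1}-\Omega_i|$. The following result, proved in Appendix~\ref{app:exact}, shows that a phase pattern of almost any shape shares its triplet with a traveling wave.

\begin{proposition}
\label{prop}
Let $N$ be even, $P=N/2-1$, all links clockwise, and $0<-c<\min(1/\epsilon,N-2)$. Let $q$ be odd with $3\le q\le N/2$. Take any $\chi_1,\dots,\chi_{N/2}\in[0,1]$ with $\chi_1=\chi_{N/2}=0$ and $D=\sum_{i<N/2}|\chi_{i+1}-\chi_i|\ge q-1$. Then Eq.~\eqref{eq:dirac} has a solution with phases $\theta_i=2\pi qi/N$ and a solution with phases
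\[
\theta_i=\pi(q-1)\chi_i/D,\quad \theta_{i+N/2}=\theta_i+\pi\quad(i\le N/2).
\]
Both are periodic in $u$, and both have $(V_\theta,V_a,V_\Omega)=(2q/N,0,0)$.
\end{proposition}

For an example with the reference parameters, take $N=50$, $P=24$ and $q=5$. As a disordered sequence we use the digits of $\pi$,
\[
(n_2,n_3,\dots,n_{24})=(3,1,4,1,5,9,\dots,6,2,6).
\]
The first solution is the wave $\theta_i=\pi i/5$. The second has $\theta_i=\pi n_i/10$ for $2\le i\le12$. The third has $\theta_i=\pi n_i/19$ for $2\le i\le24$. In the last two, the other phases with $i\le25$ vanish and $\theta_{i+25}=\theta_i+\pi$. They correspond to $\chi_i=n_i/9$ on these nodes, with $D=40/9$ and $D=76/9$.

The second solution is a phase chimera, with two synchronized and two disordered arcs. The third is disordered everywhere. All three have the triplet $(0.2,0,0)$, so every classifier based on the triplet mislabels at least two of them. We make no claim on their stability. We note, however, that the state reported in Ref.~\cite{Jenifer} for $P=24$, with reoriented links, also has disordered phases and $V_a,V_\Omega<10^{-4}$.

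\subsection{Confirmed level crossings}
\label{ssec:method}

Let $z_i$ be a real observable of node $i$, for instance $u_i$ at a given time or a Fourier feature. A run provides $T\ge1$ profiles $(z_1,\dots,z_N)$, which we call frames, and $\langle\cdot\rangle$ denotes the average over them. The frames may depend on each other in any way.

We call the pair $(i,i+1)$ a bond, and write $z_i^-$ and $z_i^+$ for the smaller and the larger of $z_i$ and $z_{i+1}$. The bond \emph{crosses} the level $\ell$ if $z_i^-\le\ell<z_i^+$. We cut the ring into $M\ge2$ windows, each made of $m$ or $m-1$ consecutive bonds. For a given window, counting only its bonds, we define
\begin{align}
K&=\max_\ell\big\langle\#\{i:z_i^-\le\ell<z_i^+\}\big\rangle\,,\\
K_\delta&=\max_\ell\big\langle\#\{i:z_i^-\le\ell,\ z_i^+\ge\ell+\delta\}\big\rangle\,.
\end{align}
The total variation integrates the number of crossings over $\ell$, and so mixes the amount of disorder with its amplitude. The maximum $K$ does not depend on the amplitude. A profile with $n$ monotone pieces has $K\le n$, however steep or discontinuous it is. Independent values with a common continuous law cross their median about $m/2$ times, however small their spread. The number $K_\delta$ keeps only the crossings of a whole band of width $\delta>0$.

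Noise also creates crossings, and one reading per node and frame cannot remove them. Indeed, independent values $z_i$ observed exactly have the same law as a synchronized state observed with suitable noise. We therefore use two readings,
\begin{equation}
y_i=\phi(z_i+\xi_i)\,,\qquad y_i'=\phi(z_i+\xi_i')\,.
\label{eq:read}
\end{equation}
All the errors $\xi_i,\xi_i'$, in all frames, are independent of each other and of the profiles. They share one unknown law, which need not have a mean or a density. The response $\phi$ is any unknown strictly increasing function. Exact data are the case $\xi=0$, in which one reading suffices.

Let $\beta_i=1$ if $y_i>\ell$ and $\beta_i=0$ otherwise, and define $\beta_i'$ from $y_i'$ in the same way. Our statistic is
\begin{equation}
\hat K=\max_\ell S(\ell),\quad
S(\ell)=\Big\langle\sum_i(\beta_{i+1}-\beta_i)(\beta'_{i+1}-\beta'_i)\Big\rangle.
\label{eq:Khat}
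\end{equation}
A bond counts $+1$ if both readings cross $\ell$ in the same direction, and $-1$ if they cross it in opposite directions. Crossings due to noise alone cancel on average. For exact data $\hat K=K$.

Let $K_0$ be the number of crossings allowed in a coherent window, and let $\alpha\in(0,1)$ be the accepted error probability. We label a window \emph{incoherent} if
\begin{equation}
\hat K>K_0+\Delta\,,\qquad
\Delta=\frac2T+\sqrt{\frac{2m}T\ln\frac{5NT}\alpha}\,,
\label{eq:rule}
\end{equation}
and \emph{coherent} otherwise. For exact data we set $\Delta=0$. The run is called regular if all windows are coherent, irregular if none is, and a chimera otherwise. Its heads are the maximal sequences of consecutive incoherent windows.

The numbers $m$ and $K_0$ count bonds, and refer to the scale of neither the signal nor the noise. They can be fixed from $N$ alone, for instance by
\begin{equation}
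M=\lceil\ln N\rceil\,,\qquad K_0=m/\ln N\,.
\label{eq:default}
\end{equation}

Table~\ref{tab} applies this choice to the three solutions of Sec.~\ref{ssec:nogo}. We use $z_i=\|\theta_{i+1}-\theta_i\|$, the very numbers that are summed in $V_\theta$. This observable is the appropriate one when short waves may occur, since it is constant on a wave of any length. The three regimes are identified, and so are the two heads of the chimera.

\begin{table*}
\caption{\textbf{Three exact solutions with the same total variations.} The ring has $N=50$ and $P=24$, and $(V_\theta,V_a,V_\Omega)=(0.2,0,0)$ in each row. The sequence $z_i=\|\theta_{i+1}-\theta_i\|$ has period $25$. The four windows join the nodes $1$--$13$, $13$--$26$, $26$--$38$ and $38$--$51\equiv1$, and Eq.~\eqref{eq:default} gives $K_0\approx3.3$. The counts can be checked by hand.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccl}
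$z_1,\dots,z_{25}$ & Unit & $\hat K$ & Output\\ \hline
1,1,\dots,1 & $\pi/5$ & 0, 0, 0, 0 & regular\\
3,2,3,3,4,4,7,4,1,2,2,5,0,0,0,0,0,0,0,0,0,0,0,0,10 & $\pi/10$ & 5, 2, 5, 2 & chimera, two heads\\
3,2,3,3,4,4,7,4,1,2,2,3,1,2,2,6,1,1,5,4,2,4,4,6,19 & $\pi/19$ & 5, 6, 5, 6 & irregular
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{An error bound at finite size}
\label{ssec:bound}

The noise enters our bounds only through
\begin{equation}
\rho(\delta)=\sup_x\Prob(x<\xi\le x+\delta)\,.
\end{equation}
For $\delta>0$ this number is positive for every law, and equals $1$ for exact data. Let $p_i(\ell)$ be the probability that bond $i$ crosses the random level $\ell-\xi$, and set
\begin{equation}
\kappa=\sup_\ell\kappa(\ell)\,,\qquad\kappa(\ell)=\Big\langle\sum_ip_i(\ell)^2\Big\rangle\,.
\end{equation}
By a \emph{domain structure} we mean a partition of the bonds into arcs, alternately declared coherent and incoherent, each containing at least one whole window. A single domain covering the ring is allowed.

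\begin{theorem}
\label{thm:main}
Fix any profiles, any noise law and any response $\phi$.

(i) In every window and for every $\delta>0$,
\begin{equation}
K_\delta\,\rho(\delta)^2\le\kappa\le
\min\Big\{K,\Big\langle\sum_i\rho(z_i^+-z_i^-)^2\Big\rangle\Big\}.
\label{eq:sandwich}
\end{equation}

(ii) With probability at least $1-\alpha$, one has $|\hat K-\kappa|\le\Delta$ in all windows simultaneously.

(iii) Consider a domain structure. Suppose that the right-hand side of Eq.~\eqref{eq:sandwich} is at most $K_0$ in each window inside a coherent domain. Suppose that each window inside an incoherent domain satisfies, for some $\delta>0$,
\begin{equation}
K_\delta\,\rho(\delta)^2>K_0+2\Delta\,.
\label{eq:incoh}
\end{equation}
Then, with probability at least $1-\alpha$, the rule~\eqref{eq:rule} returns the correct regime and number of heads, and locates every domain boundary to within $m$ bonds.
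\end{theorem}

The proof is in Appendix~\ref{app:main}. It uses no property of the dynamics, so the theorem holds at any time, for any coupling and any orientation. The user needs to know neither $\delta$ nor $\rho$. A coherent window may have few crossings, or many crossings that are far smaller than the noise. The second case is useful in simulations: adding noise well above the solver tolerance prevents rounding errors from being read as disorder.

The margin $\Delta$ is small when many frames are available. For $\alpha=0.05$, Eq.~\eqref{eq:rule} gives $\Delta<4$ for $(N,m,T)=(500,50,100)$, and $\Delta<0.7$ for $(50,13,1000)$. A fully disordered window has about $m/2$ crossings.

Two imperfections only enlarge the margin (see Appendix~\ref{app:main}). If at most $n$ nodes per window return arbitrary values, the theorem holds with $\Delta+2n$ in place of $\Delta$. If the second reading is the next sample of the time series, and each $z_i$ has meanwhile moved by at most $\eta$, it holds with $\Delta+2m\rho(\eta)$.

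\subsection{The weakest detectable chimera}
\label{ssec:opt}

We now ask whether another method could detect weaker incoherence. Take $T=1$, $\phi(z)=z$ and centered Gaussian noise of variance $\sigma^2$. Let $N=Mm$ with $M\ge4$ and $m>16$. Denote by $\mathcal C(\delta)$ the set of profiles having a domain structure with $K\le\sqrt m$ in the windows inside coherent domains, and $K_\delta\ge m/4$ in those inside incoherent domains. With $J=\lfloor M/2\rfloor$, define
\begin{equation}
\delta_+=11\sigma\Big[\frac{\ln(5N/\alpha)}m\Big]^{1/4},\quad
\delta_-=\sigma\Big[\frac{\ln J}m\Big]^{1/4}.
\end{equation}

\begin{theorem}
\label{thm:opt}
(i) If $\delta_+\le\min(\delta,\sigma)$, the conclusion of Theorem~\ref{thm:main}(iii) holds with $K_0=\sqrt m$ for every profile in $\mathcal C(\delta)$.

(ii) If $0<\delta\le\delta_-$, every method, even one that knows $\sigma$ and $\delta$, returns the wrong regime for some profile in $\mathcal C(\delta)$ with probability at least $\frac12-\frac14J^{-1/4}-\frac12e^{-m/8}$.
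\end{theorem}

The proof is in Appendix~\ref{app:opt}. Fix $\alpha$ and $\mu<1$, and let $\ln N\ll m\le N^\mu$. Then $\delta_+/\delta_-$ stays bounded, so the weakest detectable disorder has amplitude of order
\begin{equation}
\sigma\,(\ln N/m)^{1/4},
\end{equation}
and the rule~\eqref{eq:rule} attains this order without knowing $\sigma$. In large rings it therefore detects incoherence that lies below the noise. We have not optimized the constants.

\subsection{Agreement with the continuum limit}
\label{ssec:dyn}

It remains to show that trajectories of Eq.~\eqref{eq:ring} meet the hypotheses of Theorem~\ref{thm:main}. In the continuum limit, each position $s$ on a circle of unit length carries a trajectory $X_s$ with a random initial value, and
\begin{equation}
\begin{aligned}
\dot X_s&=F\big(X_s,h(s,t)\big)+I(s)\,,\\
h(s,t)&=\frac1{2r}\int_{s-r}^{s+r}\E H\big(X_{s'}(t)\big)\,ds'\,.
\end{aligned}
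\label{eq:cont}
\end{equation}
Fix a solution on a time interval $[0,t_*]$. We assume that it is uniformly bounded, and that $s\mapsto\E H(X_s(t))$ has bounded variation, uniformly in $t$. Let $f$ be a real function of the trajectory that is Lipschitz in the supremum norm. Examples are one coordinate at a given time, or the height of the largest peak of a windowed Fourier transform. Set $Z_s=f(X_s)$.

We call an arc \emph{coherent} if $Z_s=g(s)$ is deterministic on it, with $g$ H\"older continuous of exponent $1/2$ between finitely many jumps. We call an open arc \emph{incoherent} if the law of $Z_s$ is weakly continuous on it apart from finitely many jumps, and neither this law nor its one-sided limits inside the arc are point masses. This is the usual distinction~\cite{Wol,Om18}, seen through $f$. We assume that the whole circle is of one kind, or that it splits into finitely many arcs of alternating kinds.

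\begin{theorem}
\label{thm:dyn}
Draw the $x_i(0)$ independently, with the laws of $X_{i/N}(0)$, and evolve them by Eq.~\eqref{eq:ring}. Apply the rule~\eqref{eq:rule} to $z_i=f(x_i)$ with $T=1$ and $\alpha=1/N$. Let $N\to\infty$ with a fixed noise law, in one of the following settings.

(a) The noise has a bounded density, $\ln N\ll m\ll N$, and $\sqrt m\le K_0\ll m$.

(b) The noise is arbitrary or absent, and $M$ and $K_0$ are given by Eq.~\eqref{eq:default}. Moreover $g$ has no plateau: for some $C,\nu>0$, the set $\{s:|g(s)-\ell|\le\eta\}$ has length at most $C\eta^\nu$ for all $\ell$ and all $\eta>0$.

Then the regime is correct with probability tending to one, and the fraction of mislabeled bonds tends to zero in probability. Suppose also that the law of $Z_s$ has limits that are not point masses at the ends of the incoherent arcs. Then, with probability tending to one, the number of heads is correct and the boundaries are located to within $m$ bonds.
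\end{theorem}

The proof is in Appendix~\ref{app:dyn}. No relation is required between the strength of the noise and that of the disorder. Setting (a) can thus always be reached by adding noise of any fixed intensity, and it shows that the answer is the same over a wide range of $m$ and $K_0$. By Sec.~\ref{sec:model}, the theorem covers the topological FHN model with either orientation, as well as the ordinary FHN ring also studied in Ref.~\cite{Jenifer}.

\section{Conclusion}
\label{sec:concl}

We have shown that the total normalized variations can coincide on regular, chimera and irregular solutions, and we have replaced their clustering by a rule whose error is controlled. The procedure is the following:
\begin{enumerate}
\item Choose an observable, and read it twice at each node if the data are noisy.
\item Cut the ring into windows.
\item Count the confirmed crossings~\eqref{eq:Khat} in each window.
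\item Label the windows by Eq.~\eqref{eq:rule}, and read off the regime and the heads.
\end{enumerate}
Unlike the schemes of Refs.~\cite{Jenifer,Djeudjo}, it needs no collection of runs and no interpretation of clusters, and it locates the domains. Applied separately to phases and amplitudes, it also tells which of them carries the disorder.

The results have limits. The method still requires a resolution $m$ and an allowance $K_0$, and it may miss domains that contain no whole window. Permanent differences between sensors are reproducible, and will be counted as disorder. Theorem~\ref{thm:dyn} concerns a finite time interval and initial data drawn from a continuum solution; it does not prove that chimeras form spontaneously or persist. Finally, we have run no simulations, so a numerical comparison on the data sets of Refs.~\cite{Jenifer,Djeudjo} remains to be done.

\begin{thebibliography}{99}
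\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).
\bibitem{PA} M. J. Panaggio and D. M. Abrams, Nonlinearity \textbf{28}, R67 (2015).
\bibitem{Om18} O. E. Omel'chenko, Nonlinearity \textbf{31}, R121 (2018).
\bibitem{Hag} A. M. Hagerstrom \emph{et al.}, Nat. Phys. \textbf{8}, 658 (2012).
\bibitem{Tin} M. R. Tinsley, S. Nkomo, and K. Showalter, Nat. Phys. \textbf{8}, 662 (2012).
\bibitem{Mar} E. A. Martens, S. Thutupalli, A. Fourri\`ere, and O. Hallatschek, Proc. Natl. Acad. Sci. USA \textbf{110}, 10563 (2013).
\bibitem{Wol} M. Wolfrum, O. E. Omel'chenko, S. Yanchuk, and Y. L. Maistrenko, Chaos \textbf{21}, 013112 (2011).
\bibitem{Gopal} R. Gopal, V. K. Chandrasekar, A. Venkatesan, and M. Lakshmanan, Phys. Rev. E \textbf{89}, 052914 (2014).
\bibitem{Kemeth} F. P. Kemeth, S. W. Haugland, L. Schmidt, I. G. Kevrekidis, and K. Krischer, Chaos \textbf{26}, 094815 (2016).
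\bibitem{Petr} G. Petrungaro, K. Uriu, and L. G. Morelli, \emph{Mobility-induced persistent chimera states}, arXiv:1801.08578.
\bibitem{Santos} R. J. Santos-Silva, B. R. R. Boaretto, T. L. Prado, and R. C. Budzinski, \emph{Phase-based spatial ordinal patterns for characterizing oscillatory dynamics}, arXiv:2608.17196.
\bibitem{Jenifer} S. Nirmala Jenifer, R. Muolo, P. Muruganandam, and T. Carletti, \emph{A robust method to identify chimera states}, arXiv:2603.22026.
\bibitem{Muolo} R. Muolo, T. Njougouo, L. V. Gambuzza, T. Carletti, and M. Frasca, Phys. Rev. E \textbf{109}, L022201 (2024).
\bibitem{Djeudjo} R. Tchinda Djeudjo, R. Muolo, T. Njougouo, and T. Carletti, \emph{Classification of chimera states via Fourier analysis and unsupervised learning}, arXiv:2605.09401.
\bibitem{Banach} S. Banach, Fund. Math. \textbf{7}, 225 (1925).
\bibitem{WW} A. Wald and J. Wolfowitz, Ann. Math. Stat. \textbf{11}, 147 (1940).
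\bibitem{Chat} S. Chatterjee, J. Am. Stat. Assoc. \textbf{116}, 2009 (2021).
\bibitem{Spearman} C. Spearman, Am. J. Psychol. \textbf{15}, 72 (1904).
\bibitem{Cap} J. Capitao-Miniconi, E. Gassiat, and L. Leh\'ericy, \emph{Deconvolution of repeated measurements corrupted by unknown noise}, arXiv:2409.02014.
\bibitem{Bauer} U. Bauer, A. Munk, H. Sieling, and M. Wardetzky, \emph{Persistence barcodes versus Kolmogorov signatures: detecting modes of one-dimensional signals}, arXiv:1404.1214.
\bibitem{Swift} P. Ashwin and J. W. Swift, J. Nonlinear Sci. \textbf{2}, 69 (1992).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p.~148.
\bibitem{Ingster} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (Springer, 2003).
\bibitem{Szn} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Mathematics Vol.~1464 (Springer, 1991), p.~165.
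\end{thebibliography}

\onecolumngrid
\appendix

\section{Exact solutions with prescribed phases}
\label{app:exact}

Here we prove Proposition~\ref{prop}. The mechanism, by which oscillators in antiphase cancel in the coupling, is known for symmetric networks~\cite{Swift}.

For $P=N/2-1$ we have $k=N-1$, and the sum defining $\bar u_i$ contains every node except $i+N/2$. Suppose that $u_{i+N/2}=-u_i$ for all $i$. Then $\sum_ju_j=0$, so $k\bar u_i=u_i$ and $k(u_i-\bar u_i)=(N-2)u_i$. Since $d_i=0$, Eq.~\eqref{eq:red} reduces at each node to
\begin{equation}
\epsilon\dot u=u-u^3/3-w\,,\qquad\dot w=cw+(N-2)u\,.
\label{eq:planar}
\end{equation}
An equilibrium satisfies $u[1-(N-2)/|c|-u^2/3]=0$, so the origin is the only one. Its Jacobian has trace $1/\epsilon+c>0$ and determinant $(N-2+c)/\epsilon>0$, hence it is a source. Orbits are bounded in forward time, because
\[
\frac d{dt}\big[\epsilon(N-2)u^2+w^2\big]=2(N-2)(u^2-u^4/3)+2cw^2
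\]
is negative outside a bounded set. By the Poincar\'e--Bendixson theorem there is a periodic orbit $(U,W)$. The function $U$ is not constant, since otherwise $W=U-U^3/3$ would be constant too.

Choose any times $t_1,\dots,t_{N/2}$, and set
\[
(u_i,w_i)(t)=(U,W)(t+t_i)\,,\qquad(u_{i+N/2},w_{i+N/2})=-(u_i,w_i)\,.
\]
The vector field~\eqref{eq:planar} is odd, so this solves Eq.~\eqref{eq:red}. The network is connected and $\sum_iw_i(0)=0$, so $w(0)=\mathbf B_1v(0)$ for some $v(0)$. By uniqueness, the solution of Eq.~\eqref{eq:dirac} starting from $(u(0),v(0))$ has these node signals.

A time shift or a change of sign preserves the amplitude and frequency of the dominant harmonic, hence $V_a=V_\Omega=0$. The shift moves its phase by any desired amount, and the change of sign adds $\pi$. Every pattern with $\theta_{i+N/2}=\theta_i+\pi$ is therefore realized. This includes both patterns of the proposition, since $q$ is odd. In the wave, each bond contributes $2\pi q/N\le\pi$, so $V_\theta=2q/N$. In the second pattern, the phases of each half of the ring lie in an interval of length at most $\pi$. The bonds inside each half contribute $\pi(q-1)$ in total, and the two bonds joining the halves contribute $\pi$ each. Again $V_\theta=2q/N$. \qed

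\section{Proof of the error bound}
\label{app:main}

We use McDiarmid's inequality~\cite{McD}. Let $Y$ be a function of independent variables that changes by at most $c_j$ when only the $j$th one changes. Then, for $x>0$,
\begin{equation}
\Prob(Y-\E Y\ge x)\le\exp\Big(-2x^2\Big/\sum_jc_j^2\Big),
\label{eq:mcd}
\end{equation}
and the same holds for $-Y$. Since $\hat K$ depends only on the ordering of the readings, we may take $\phi(z)=z$.

\emph{Part (i).} By definition,
\[
p_i(\ell)=\Prob(z_i^-\le\ell-\xi<z_i^+)\le\rho(z_i^+-z_i^-)\,,
\]
which gives the second upper bound. Next, $\kappa(\ell)\le\langle\sum_ip_i(\ell)\rangle$. The right-hand side is the expectation of the frame-averaged number of crossings of the level $\ell-\xi$, and so is at most $K$.

For the lower bound, let $\ell_0$ attain the maximum in $K_\delta$. Each bond counted there has $p_i(\ell)\ge\Prob(\ell_0\le\ell-\xi<\ell_0+\delta)$. Hence
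\[
\kappa(\ell)\ge K_\delta\,\Prob(\ell-\ell_0-\delta<\xi\le\ell-\ell_0)^2\,,
\]
and we take the supremum over $\ell$.

\emph{Part (ii).} For exact data $\hat K=K=\kappa$, and there is nothing to prove. In general, fix a window and a level $\ell$. The variables $\beta_{i+1}-\beta_i$ and $\beta'_{i+1}-\beta'_i$ are independent and have the same mean, of modulus $p_i(\ell)$. Therefore $\E S(\ell)=\kappa(\ell)$.

We view $S(\ell)$ as a function of the independent pairs $(y_i,y_i')$, one per node and frame. Hold one end of a bond fixed and vary the other. Each of the two factors of that bond then takes the value $0$ and one fixed value among $\pm1$. Their product thus stays in $\{0,1\}$ or stays in $\{-1,0\}$. Consequently one pair changes $S(\ell)$ by at most $2/T$, and by at most $1/T$ at the two end nodes of the window. This gives $\sum_jc_j^2\le4m/T$, so a deviation by $x$ in a given direction has probability at most
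\[
\varepsilon_x=\exp\big(-Tx^2/(2m)\big).
\]
Choosing a level with $\kappa(\ell)\ge\kappa-2/T$, we get $\Prob(\hat K<\kappa-2/T-x)\le\varepsilon_x$.

For the other direction, note that $S$ is a right-continuous step function that jumps only at the readings. It vanishes below the smallest reading and at the largest one, so its maximum is attained at a reading. Fix one reading $y$ and condition on the pair that contains it. The level $\ell=y$ is then fixed, and the other pairs are still independent. Fixing one pair moves the mean of $S(\ell)$ by at most $2/T$, so the conditional mean is at most $\kappa+2/T$. By Eq.~\eqref{eq:mcd},
\[
\Prob\big(S(y)>\kappa+2/T+x\big)\le\varepsilon_x\,.
\]
Counting shared end nodes twice, the windows contain $2T(N+M)$ readings. The total probability of failure is thus at most $[2T(N+M)+M]\varepsilon_x\le5NT\varepsilon_x$. This equals $\alpha$ for $x=\Delta-2/T$.

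\emph{Part (iii).} On the event of part (ii), a window inside a coherent domain has $\hat K\le K_0+\Delta$. A window inside an incoherent domain has $\hat K\ge K_\delta\rho(\delta)^2-\Delta>K_0+\Delta$. All these windows are labeled correctly. Since each domain contains a whole window, any remaining window contains exactly one boundary, and its two neighbors lie inside the two adjacent domains. Whichever label it receives, the label changes at exactly one of its two ends. The changes of label are therefore in one-to-one correspondence with the boundaries, each within $m$ bonds. \qed

\emph{Imperfect data.} Replacing all readings of one node changes every $S(\ell)$, and hence $\hat K$, by at most $2$. This gives the margin $\Delta+2n$. If the second reading refers to values within $\eta$ of the $z_i$, each $\E\beta_i'$ changes by at most $\rho(\eta)$. Then $|\E S(\ell)-\kappa(\ell)|\le2m\rho(\eta)$ for all $\ell$, and the rest of the proof is unchanged.

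\section{Proof of optimality}
\label{app:opt}

\emph{Part (i).} For Gaussian noise, $\rho(\delta)=\Prob(|\xi|\le\delta/2)$ is concave, with $\rho(0)=0$ and $\rho(\sigma)>0.38$. Since $\delta_+\le\sigma$, we have $\rho(\delta_+)^2\ge\delta_+^2/(7\sigma^2)$. Put $L=\ln(5N/\alpha)$, and note that $L>4$ and $\sqrt m>4$. A window inside an incoherent domain has $K_{\delta_+}\ge K_\delta\ge m/4$. Hence
\[
K_{\delta_+}\rho(\delta_+)^2\ge\frac{121}{28}\sqrt{mL}>(1+2\sqrt2)\sqrt{mL}\ge\sqrt m+4+2\sqrt{2mL}=K_0+2\Delta\,,
\]
and Theorem~\ref{thm:main}(iii) applies.

\emph{Part (ii).} We use the classical second-moment argument~\cite{Ingster}. Let $\Prob_0$ be the law of the readings for the regular profile $z=0$. Let $\Prob_1$ be their law for the following random profile. Among $J$ windows without common nodes, pick one uniformly. Give its $m+1$ nodes independent values $\pm\delta/2$ with equal probabilities, and set $z_i=0$ elsewhere.

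All other windows have $K\le1$. In the chosen one, $K_\delta$ is the number of sign changes, which is binomial with parameters $m$ and $1/2$. By Eq.~\eqref{eq:mcd}, the profile is a chimera in $\mathcal C(\delta)$ except with probability at most $e^{-m/8}$.

For one node with value $\pm\delta/2$, the likelihood ratio of its two readings is
\[
R_\pm=\exp\Big[\pm\frac{\delta(y+y')}{2\sigma^2}-\frac{\delta^2}{4\sigma^2}\Big].
\]
Gaussian integration gives $\E_0R_\pm^2=e^{\delta^2/(2\sigma^2)}$ and $\E_0R_+R_-=e^{-\delta^2/(2\sigma^2)}$. The average $(R_++R_-)/2$ thus has second moment $\cosh[\delta^2/(2\sigma^2)]\le e^{\delta^4/(8\sigma^4)}$. The ratio $R=d\Prob_1/d\Prob_0$ is the mean of $J$ products of $m+1$ such averages. Under $\Prob_0$ these products are independent and have mean one. For $\delta\le\delta_-$ we obtain
\[
\E_0(R-1)^2\le\frac1J\exp\frac{(m+1)\delta^4}{8\sigma^4}\le J^{-1/2}\,.
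\]
Hence $|\Prob_0(A)-\Prob_1(A)|\le\frac12\E_0|R-1|\le\frac12J^{-1/4}$ for every event $A$.

Let $A$ be the event that a given method answers ``regular'', and suppose that its error probability is at most $p$ on all of $\mathcal C(\delta)$. Then $\Prob_0(A)\ge1-p$ and $\Prob_1(A)\le p+e^{-m/8}$. It follows that $1-2p-e^{-m/8}\le\frac12J^{-1/4}$, which is the claim. \qed

\section{Proof of agreement with the continuum limit}
\label{app:dyn}

We write $s_i=i/N$, and $C$ denotes constants independent of $N$.

\emph{Step 1: comparison with independent trajectories.} We follow the standard coupling argument for mean-field limits~\cite{Szn}. Let $X_i$ solve the first line of Eq.~\eqref{eq:cont} at $s=s_i$, with the field $h$ of the fixed solution and with $X_i(0)=x_i(0)$. These trajectories are independent, and $Z_i=f(X_i)$ has the law of $Z_{s_i}$. Define
\[
\zeta_i=\int_0^{t_*}\Big|\frac1k\sum_{|j-i|\le P}H(X_j(t))-h(s_i,t)\Big|\,dt\,.
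\]
The mean of the average over $j$ is a Riemann sum of a function of bounded variation, so it differs from $h(s_i,t)$ by $O(1/N)$. Its variance is $O(1/N)$. Hence $\E\zeta_i\le CN^{-1/2}$. Changing one of the $k$ trajectories changes $\zeta_i$ by $O(1/N)$. By Eq.~\eqref{eq:mcd} and a union bound, $\max_i\zeta_i\le C\sqrt{\ln N/N}$ with probability at least $1-1/N$.

Let $E(t)=\max_i|x_i(t)-X_i(t)|$. As long as $E\le1$, all states lie in a fixed bounded set, where $F$ and $H$ are Lipschitz. Subtracting the two equations of motion then gives
\[
E(t)\le C\int_0^tE(t')\,dt'+C\max_i\zeta_i+C/N\,.
\]
By Gronwall's lemma $E(t)\le C\sqrt{\ln N/N}$. For large $N$ this is below $1$, so the bound holds on all of $[0,t_*]$. Thus, with probability at least $1-1/N$,
\begin{equation}
\max_i|z_i-Z_i|\le\eta:=C\sqrt{\ln N/N}\,.
\label{eq:close}
\end{equation}

\emph{Step 2: coherent arcs.} Assume Eq.~\eqref{eq:close}, and take a window inside the closure of a coherent arc. At most $C$ of its bonds meet a jump of $g$ or an end of the arc. For any other bond and large $N$, H\"older continuity shows that $z_i$ and $z_{i+1}$ both lie within $2\eta$ of $g(s)$, for all $s\in[s_i,s_{i+1}]$.

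In setting (a), the bounded density gives $\rho(z_i^+-z_i^-)\le C\eta$ for these bonds. Therefore
\[
\sum_i\rho(z_i^+-z_i^-)^2\le C+Cm\,\frac{\ln N}N\le\sqrt m\le K_0
\]
for large $N$. In setting (b), if such a bond crosses $\ell$, then $|g(s)-\ell|\le2\eta$ on its whole interval, which has length $1/N$. Hence $K\le C+CN\eta^\nu$. For large $N$ this is below $K_0\sim N/\ln^2N$. In both settings, the right-hand side of Eq.~\eqref{eq:sandwich} is at most $K_0$.

\emph{Step 3: incoherent arcs.} Let $\Gamma$ be a closed arc inside an incoherent arc, or the whole circle if it is entirely incoherent. Under the additional hypothesis of the theorem, $\Gamma$ may also be the closure of an incoherent arc. Cut $\Gamma$ at the jumps into finitely many pieces, and extend the law of $Z_s$ by continuity to the ends of each piece.

At each point of a piece the law is not a point mass. So there are $\ell$ and $\delta,\gamma>0$ such that
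\begin{equation}
\Prob(Z_s<\ell)>\gamma\,,\qquad\Prob(Z_s>\ell+3\delta)>\gamma\,.
\label{eq:spread}
\end{equation}
Both half-lines are open, so by weak continuity these inequalities persist nearby in the piece. By compactness, one pair $(\delta,\gamma)$ serves for all of $\Gamma$, and one level $\ell$ serves on any sufficiently short interval of a piece.

Since $m/N\to0$, for large $N$ each window in $\Gamma$ contains at least $m/3$ consecutive bonds interior to such an interval. At least $m/6$ of them have no node in common. Each of these satisfies $Z_i<\ell$ and $Z_{i+1}>\ell+3\delta$ with probability at least $\gamma^2$, independently of the others. By Eq.~\eqref{eq:mcd}, at least $\gamma^2m/12$ of them do so, except with probability at most $e^{-\gamma^4m/12}$. Since $m\gg\ln N$, this holds in all windows of $\Gamma$ with probability tending to one.

When Eq.~\eqref{eq:close} holds and $\eta\le\delta$, these bonds have $z_i\le\ell+\delta$ and $z_{i+1}\ge\ell+2\delta$. Hence
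\[
K_\delta\,\rho(\delta)^2\ge\gamma^2\rho(\delta)^2\,m/12\,.
\]
Here $\rho(\delta)>0$ is fixed, while $K_0+2\Delta=o(m)$ in both settings. Condition~\eqref{eq:incoh} therefore holds for large $N$.

\emph{Step 4: conclusion.} We apply Theorem~\ref{thm:main}(i) and (ii) conditionally on the trajectory. With probability tending to one, all windows treated in Steps 2 and 3 are labeled correctly. For large $N$ every arc contains such windows, and if the circle is of one kind they are all the windows. So the regime is correct. The arcs $\Gamma$ can be chosen to leave out an arbitrarily small length, so the fraction of mislabeled bonds tends to zero in probability. Under the additional hypothesis, all windows that do not straddle a boundary are labeled correctly. The argument of Theorem~\ref{thm:main}(iii) then gives the number of heads and the positions of the boundaries. \qed

\end{document}
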